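\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{definition}
\newtheorem*{defx}{Definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{A Short Proof of the Stable Classification\\ of Torus Fibrations Over $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that the monodromies of two torus fibrations over $S^2$ with the same type of singularities become Hurwitz equivalent after a direct sum with a Lefschetz fibration that depends only on the non-simple singularities. We give a short, self-contained proof, based on one cancellation argument in the trivalent tree. When all singularities are simple, it lowers the number of additional branch points from $60$ to $12$, which is optimal.
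\end{abstract}

\tableofcontents

\section{Introduction}

By a \emph{torus fibration} we mean a continuous map $f$ from a closed oriented $4$-manifold to $S^2$ which is a locally trivial torus bundle away from finitely many \emph{branch points}. Nothing is assumed about the fibres over these points. Identify a regular fibre with $\mathbb{T}^2$ and encircle the branch points by a standard system of loops with trivial product. The monodromies along the loops form a tuple $(\phi_1,\ldots,\phi_n)$ in $\SL(2,\Z)$ with product $I$, called a \emph{global monodromy} of $f$. Other choices alter this tuple by simultaneous conjugation and by \emph{elementary transformations}, which act on two adjacent components:
\begin{equation}\label{eq:move}
(g,k)\longrightarrow(k,\,k^{-1}gk),\qquad (g,k)\longrightarrow(gkg^{-1},\,g).
\end{equation}
Tuples related by a sequence of elementary transformations are \emph{Hurwitz equivalent}.

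\begin{defx}
The \emph{type of singularities} $\cO(f)$ is the multi-set of the conjugacy classes of $\phi_1,\ldots,\phi_n$ in $\SL(2,\Z)$.
\end{defx}

How far does the type determine the global monodromy? Put
\[
X=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad Y=\begin{bmatrix}1&-1\\0&1\end{bmatrix}.
\]
For a Lefschetz fibration every $\phi_i$ is conjugate to $X$. Moishezon and Livn\'e \cite[Part II]{Moi77} showed that the global monodromy is then Hurwitz equivalent to the alternating tuple $(X,Y,\ldots,X,Y)$, whose length is a multiple of $12$. We write $f^L_{12\nu}$ for the Lefschetz fibration given by the alternating tuple of length $12\nu$. A proof by charts was found by Kamada, Matsumoto, Matumoto and Waki \cite{KMMW05}. Cadavid and V\'elez \cite{CV08} and Orevkov \cite{Ore14} studied factorisations of elements other than the identity, and Matsumoto \cite{Mat85} allowed conjugates of $X^{-1}$. In this last setting the type is no longer sufficient: the tuples $(X,X^{-1},X,X^{-1})$ and $(X,X^{-1},Y,Y^{-1})$ generate non-isomorphic groups.

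\subsection*{Global monodromies after stabilisation}

A \emph{direct sum} $f_1\oplus f_2$ is formed by deleting a neighbourhood of a regular fibre from each fibration and gluing the boundaries fibrewise, reversing orientation. Auroux \cite{Aur05} classified Lefschetz fibrations of higher genus up to direct sums with a standard fibration. Zhang \cite{Zha23} obtained a classification of this kind for torus fibrations with arbitrary singularities, in which the following classes play a special role.

\begin{defx}
A conjugacy class of $\SL(2,\Z)$ is \emph{simple} if its trace is $0$, $\pm1$ or $\pm3$, or if it contains one of $\pm X$, $\pm X^{-1}$.
\end{defx}

A class $C$ of elements of infinite order contains, up to sign, a positive word in $X$ and $Y^{-1}$. Let $\tau(C)$ be the length of this word, and put $\tau(C)=0$ for elements of finite order. For a multi-set $\cO$, let $\tau(\cO)$ be the sum of $\tau(C)$ over its \emph{non-simple} members. As in \cite[Subsection 2.3]{Zha23}, these are counted with multiplicity. We prove the main theorem of \cite{Zha23} in the following explicit form.

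\begin{thmx}\label{thm:A}
Let $\cO$ be a multi-set of conjugacy classes of $\SL(2,\Z)$ and let $\nu\ge 1+\tau(\cO)/2$ be an integer. Let $f_1$ and $f_2$ be torus fibrations over $S^2$ with $\cO(f_1)=\cO(f_2)=\cO$. Then every global monodromy of every direct sum $f_1\oplus f^L_{12\nu}$ is Hurwitz equivalent to every global monodromy of every direct sum $f_2\oplus f^L_{12\nu}$.
\end{thmx}

The stabilising fibration thus depends only on the non-simple members of $\cO$. The case $\tau(\cO)=0$ reads as follows.

\begin{thmx}\label{thm:B}
If all members of $\cO$ are simple, the conclusion of Theorem \ref{thm:A} holds for every $\nu\ge1$. In particular, it holds for the Lefschetz fibration $f^L_{12}$ with $12$ branch points.
\end{thmx}

This contains both universal stabilisation theorems of \cite{Zha23}, which use $12$ branch points when the traces $\pm3$ are excluded and $60$ otherwise. The number $12$ is optimal, since the example above requires some stabilisation and no non-trivial torus Lefschetz fibration has fewer branch points.

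\subsection*{The method and its sources}

The general plan, to shorten a tuple and then contract two adjacent components, comes from \cite{Moi77} and \cite{Zha23}. The operations on blocks in Section \ref{sec:sums} and the removal of non-simple classes in Proposition \ref{prop:all} are adapted from \cite[Section 2]{Zha23}; see also \cite{Aur05}. The cancellation argument is a form of Nielsen's method \cite[Section I.2]{LS77}.

The simplification lies in the treatment of the simple classes. In \cite[Section 4]{Zha23} this rests on Moishezon's theorem, two multiplication tables, two separate reduction procedures and a normal form with eighteen exceptional tuples. Here it consists of three steps.
\begin{enumerate}[(1),itemsep=0pt]
\item Simple elements translate the trivalent tree by at most $2$. From this we deduce that some adjacent pair can always be contracted, after elementary transformations.
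\item In the absence of trace $\pm3$, a contraction can be undone in only one way. This yields a single normal form: the word $XYXY\cdots$ cut into pieces.
\item The components of trace $\pm3$ can all be absorbed by one Dehn twist of the stabilising fibration.
\end{enumerate}
We use no result of \cite{Zha23}, nor the theorem of Moishezon and Livn\'e. The only inputs are textbook facts about monodromy, free products and trees, which are recalled where needed.

\section{Direct sums and Hurwitz equivalence}\label{sec:sums}

\subsection{Elementary transformations and blocks}

The components of a tuple will always carry distinct \emph{labels}. In \eqref{eq:move} the labels travel with the components, and the conjugated component keeps its label. The \emph{type} of a tuple is the map sending each label to the conjugacy class of its component. We write $F\sim F'$ if elementary transformations take $F$ to $F'$, labels included.

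We write $U\bullet V$ for concatenation, $\ev(U)$ for the product of the components of $U$, and $g^z=z^{-1}gz$. A \emph{conjugate} $U^z$ of a tuple is obtained by conjugating all components by $z$. A \emph{block} is a consecutive sub-tuple, and a \emph{relation} is a tuple with product $1$. Repeated use of \eqref{eq:move} gives
\begin{equation}\label{eq:block}
U\bullet V\ \sim\ V\bullet U^{\ev(V)},\qquad U\bullet V\ \sim\ V^{\ev(U)^{-1}}\bullet U .
\end{equation}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[(i),itemsep=0pt]
\item Every tuple $U$ satisfies $U\sim U^{\ev(U)}$.
\item A block which is a relation can, by elementary transformations which leave the other components unchanged, be slid to any position and be conjugated by any element of the group generated by the other components.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Moving the first component to the end by the first formula of \eqref{eq:block} conjugates it by $\ev(U)$. Do this once for each component.

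(ii) If $U$ is a relation, \eqref{eq:block} gives both $U\bullet(g)\sim(g)\bullet U$ and $U\bullet(g)\sim(g)\bullet U^g$. The first equivalence slides $U$, and the two together conjugate it by $g^{\pm1}$.
\end{proof}

\begin{definition}
We write $F\approx F'$ if $F$ can be taken to $F'$ by elementary transformations and by conjugating blocks which are relations by arbitrary elements.
\end{definition}

Both $\sim$ and $\approx$ preserve products and types, and both may be applied inside a block. By Lemma \ref{lem:blocks}(ii), if the components of $V$ generate the group, then
\begin{equation}\label{eq:upgrade}
F\approx F'\quad\Longrightarrow\quad F\bullet V\sim F'\bullet V .
\end{equation}

\subsection{Conjugacy classes of the modular group}

Recall that $X$ and $Y$ generate $\SL(2,\Z)$, with $XYX=YXY$ and $(XY)^3=-I$, and that sending both to $1$ defines a homomorphism $\deg:\SL(2,\Z)\to\Z/12$. Since $\deg(-I)=6$, no matrix is conjugate to its negative, and the degree descends to a homomorphism from $\Gamma=\PSL(2,\Z)$ to $\Z/6$. Let $x,y\in\Gamma$ be the images of $X,Y$ and put $a=xy$, $b=xyx$. Then
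\[
\Gamma=\langle a,b\mid a^3=b^2=1\rangle,\qquad x=a^{-1}b,\qquad y^{-1}=ab,\qquad x^b=y .
\]
Hence every $g\in\Gamma$ is conjugate either to one of $1,a,a^{-1},b$, or to a non-empty positive word in $x$ and $y^{-1}$, unique up to cyclic permutation. As in the introduction, $\tau(g)$ is $0$ in the first case and the length of the word in the second.

The matrices $X$ and $Y^{-1}$ are non-negative. A positive word involving both has trace at least $3$, with equality only in length two. The simple matrices are therefore the lifts of the following six classes of $\Gamma$, whose elements we also call \emph{simple}.
\[
\begin{array}{c|cccccc}
\text{degree}&0&1&2&3&4&5\\\hline
\text{representative}&h=xy^{-1}&x&a&b&a^{-1}&y^{-1}\\
\tau&2&1&0&0&0&1\\
\text{lift of this degree modulo }12&XY^{-1}&X&XY&XYX&(XY)^2&-Y^{-1}\\
\text{trace of the lift}&3&2&1&0&-1&-2
\end{array}
\]
Taking $-XY^{-1}$ into account, we see that
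\begin{equation}\label{eq:trace}
\text{a simple matrix of degree }e\in\{0,1,\ldots,6\}\text{ has trace }3-e.
\end{equation}

\begin{definition}
A conjugate of $x$ is a \emph{twist}, and a conjugate of $h$ is an \emph{$h$-element}. An element $g$ is \emph{small} if $\tau(g)\le1$.
\end{definition}

The small elements are the identity and the simple elements of non-zero degree. So there is exactly one small class in each degree. The $h$-elements are the elements with $\tau=2$ and degree $0$, because $x^2$ and $y^{-2}$ have non-zero degree.

\subsection{Contraction of blocks}

To \emph{contract} a block $U$ is to replace it by the single component $\ev(U)$, with a new label. The next lemma says that in $\Gamma$ this loses nothing when the product is simple or trivial.

\begin{lemma}\label{lem:contract}
Let $U$ be a tuple in $\Gamma$ whose product is simple or trivial.
\begin{enumerate}[(i),itemsep=0pt]
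\item If $\ev(U^z)=\ev(U)$, then $U^z\approx U$.
\item Let $\bar F$ be obtained from $F$ by contracting the block $U$, and let $\bar F\approx\bar F'$. Form $F'$ from $\bar F'$ by replacing the component with the new label by any conjugate of $U$ whose product is that component. Then $F\approx F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a relation this is the definition of $\approx$. In a free product, two commuting elements either lie in one conjugate of a factor or are powers of one element \cite[Section 4.1]{MKS66}. The words $a^{-1}b$, $ab$ and $a^{-1}bab$ are not proper powers, so every simple element generates its own centraliser. Thus $z$ is a power of $\ev(U)$, and Lemma \ref{lem:blocks}(i) applies.

(ii) By \eqref{eq:block}, every step from $\bar F$ to $\bar F'$ can be performed with the block in place of its product, and the block is only ever conjugated. This proves the claim for some conjugate of $U$ with the required product, and (i) extends it to all of them.
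\end{proof}

\subsection{Equivalence of global monodromies}

Let $D=(x,y,x,y,x,y)$, which is a relation generating $\Gamma$, and let $D_j$ be the concatenation of $j$ copies of $D$. The following two theorems will be proved in Section \ref{sec:livne}.

\begin{theorem}\label{thm:small}
If $F$ and $F'$ are relations of small elements of the same type, then $F\approx F'$.
\end{theorem}

\begin{theorem}\label{thm:simple}
If $F$ and $F'$ are relations of simple elements of the same type, then $F\bullet D\approx F'\bullet D$.
\end{theorem}

Non-simple components are removed by exchanging them for twists.

\begin{proposition}\label{prop:all}
Let $F$ and $F'$ be relations in $\Gamma$ of the same type. If $j\ge1+\sum\tau(g)$, where $g$ runs over the non-simple components of $F$, then $F\bullet D_j\approx F'\bullet D_j$.
\end{proposition}

\begin{proof}
We use induction on the number of non-simple components. If there are none, apply Theorem \ref{thm:simple}. Otherwise, write a non-simple component of $F$ as $c^z$, where $c$ is a possibly empty word of length $\ell=\tau(c)$ in $x$ and $y^{-1}$. Since $x^{-1}=yxyxy$ and $y^{-1}=xyxyx$, there are tuples of twists $U$ and $V$, with $6\ell$ components in total, such that $\ev(U)=c^{-1}$ and $\ev(V)=c$.

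Theorem \ref{thm:small} gives $D_\ell\approx U\bullet V$, once we give $U\bullet V$ the labels of $D_\ell$. Conjugate this relation by $z$ and slide it to the position just after $c^z$. The block $(c^z)\bullet U^z$ is now a relation. Slide it to the front and conjugate it by $z^{-1}$. We obtain
\[
F\bullet D_j\ \approx\ (c)\bullet U\bullet F_0\bullet D_{j-\ell},
\]
where $F_0$ is $F$ with $c^z$ replaced by $V^z$. Treat the component of $F'$ with the same label in the same way, using the same $c$, $U$ and $V$. The relations $F_0$ and $F_0'$ have the same type and one non-simple component fewer, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let $H$ be the alternating tuple $(X,Y,\ldots,X,Y)$ of length $12\nu$. In a direct sum $f_i\oplus f^L_{12\nu}$, choose loops adapted to the two summands. The resulting global monodromy has the form $\Phi_i\bullet H^{Z_i}$, where $Z_i\in\SL(2,\Z)$ and $\Phi_i$ is a relation whose conjugacy classes form $\cO$. Simultaneous conjugation preserves this form, so every global monodromy of the sum is Hurwitz equivalent to such a tuple. Label $\Phi_1$ and $\Phi_2$ so that they have the same type, and label $H$ by position.

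The images of the two tuples in $\Gamma$ are $F_i\bullet D_{2\nu}^{z_i}$. There are at least two copies of $D^{z_i}$, and every conjugate of $D$ generates $\Gamma$. By Lemma \ref{lem:blocks}(ii), we can conjugate the copies back to $D$ one at a time. Since $2\nu-1\ge1+\tau(\cO)$, Proposition \ref{prop:all} and \eqref{eq:upgrade} then give
\[
F_1\bullet D_{2\nu}^{z_1}\ \sim\ F_1\bullet D_{2\nu-1}\bullet D\ \sim\ F_2\bullet D_{2\nu-1}\bullet D\ \sim\ F_2\bullet D_{2\nu}^{z_2}.
\]
Apply the same elementary transformations to $\Phi_1\bullet H^{Z_1}$. The result agrees with $\Phi_2\bullet H^{Z_2}$ up to the signs of the components. Components with the same label are conjugate in $\SL(2,\Z)$, and no matrix is conjugate to its negative, so the signs agree too. This proves Theorem \ref{thm:A}, of which Theorem \ref{thm:B} is a special case.
\end{proof}

\begin{remark}
The labelling was arbitrary, so the equivalence can be chosen to induce any class-preserving bijection between the singular fibres of $f_1$ and those of $f_2$. Compare the swappability of \cite[Subsection 3.1]{Zha23}.
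\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:simple} uses only that $D$ is a relation of small elements beginning with $x$. It therefore applies to $(x,y,a^2)$, which also generates $\Gamma$. For simple $\cO$ we may thus stabilise by a non-Lefschetz fibration with global monodromy $(X,Y,(XY)^2,X,Y,(XY)^2)$. This has $6$ branch points, against $19$ in \cite{Zha23}.
\end{remark}

\section{An extension of the theorem of Moishezon and Livn\'e}\label{sec:livne}

We use the following standard facts \cite[Sections I.4 and I.6]{Ser80}. The group $\Gamma$ acts on the trivalent tree, simply transitively on oriented edges. The element $a$ rotates about a vertex $v$, and $b$ reverses an edge at $v$. Edges have length $1$, and their interior points count as points of the tree. For $g\ne1$, let $M_g$ be the set of points that $g$ moves least. If $\tau(g)=0$, this is a single fixed point, either a vertex or the midpoint of an edge. Otherwise it is a line along which $g$ translates by $\tau(g)$. If $p$ is any point and $q$ is the point of $M_g$ nearest to it, then
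\begin{equation}\label{eq:axis}
[p,gp]=[p,q]\cup[q,gq]\cup[gq,gp],\qquad d(p,gp)=\tau(g)+2d(p,M_g).
\end{equation}
In particular, an element which moves some point by at most $1$ is small. The elements taking $v$ to $bv$ are $b$, $ba$ and $ba^{-1}=y$. By transitivity, every vertex is taken to any given neighbour by a twist.

\subsection{Contractible pairs}

\begin{definition}
A pair $(g,k)$ of simple elements is \emph{contractible} if either
\begin{itemize}[-,itemsep=0pt]
\item $gk$ is small, or
\item $g$, $k$ and $gk$ are $h$-elements, and $(g,k)=(rs^{-1},st^{-1})$ for some twists $r,s,t$.
\end{itemize}
\end{definition}

Define the \emph{length} of $g$ by $|g|=d(v,gv)$. If the segments $[v,g^{-1}v]$ and $[v,kv]$ have $m$ edges in common, then $|gk|=|g|+|k|-2m$.

\begin{lemma}\label{lem:pair}
Let $(g,k)$ be a non-contractible pair of simple elements with $|gk|\le\max(|g|,|k|)$.
\begin{enumerate}[(i),itemsep=0pt]
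\item We have $(|g|,\tau(g))\ne(|k|,\tau(k))$.
\item One of the two elementary transformations of $(g,k)$ does not lengthen the component which it conjugates, and shortens it if $|gk|<\max(|g|,|k|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is unchanged on replacing $(g,k)$ by $(k^{-1},g^{-1})$. So we may assume that $|g|\le|k|$, and that $\tau(g)\ge\tau(k)$ if $|g|=|k|$. If $|g|=0$, then $|gk|=|gkg^{-1}|=|k|$, and $|k|>0$ because $gk$ is not small. Both claims follow.

Suppose that $|g|>0$. Let $p$ be the midpoint of $[v,g^{-1}v]$, and let $w$ and $w'$ be the nearest vertices of this segment strictly before and strictly after $p$. Then
\[
g^{-1}w=w'.
\]
Indeed, by \eqref{eq:axis}, either $g$ fixes $p$, or $\tau(g)\in\{1,2\}$ and $[w,w']$ is the middle piece of the segment. The hypothesis $|gk|\le|k|$ means that $m\ge|g|/2$, that is, $p\in[v,kv]$. The point $q$ of $M_k$ nearest to $v$ also lies on $[v,kv]$.

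\textbf{Case 1: $q$ comes strictly before $p$.} We show that this is impossible. From
\[
d(v,p)=|g|/2\le|k|/2=d(v,q)+\tau(k)/2
\]
we get $0<d(q,p)\le\tau(k)/2\le1$. So $M_k$ is a line and $q$ is a vertex. Hence $q=w$ and $p\in[w,kw]$. Therefore
\[
\tau(gk)\le d(w,gkw)=d(w',kw)\le d(w',p)+d(p,kw)=d(w,kw)=\tau(k)\le2 .
\]
As $gk$ is not small, equality holds throughout. So $w$, $w'$ and $kw$ lie in three different directions from $p$, which must be a vertex with these three neighbours. Then $p$ is the midpoint of $[v,kv]$, so $|g|=|k|$, and our normalisation gives $\tau(g)=2$. Thus $g$ and $k$ are $h$-elements. So is $gk$, which has $\tau=2$ and degree $0$.

Let $s$ be a twist with $sw=p$. The elements $r=gs$ and $t=k^{-1}s$ have degree $1$, and they move $w$ by $d(w',p)=1$ and $d(kw,p)=1$ respectively. They are therefore twists, and $(g,k)=(rs^{-1},st^{-1})$ is contractible, a contradiction.

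\textbf{Case 2: $p\in[v,q]$.} If $|g|=|k|$, then $p$ is the midpoint of $[v,kv]$, which forces $\tau(k)=0$ and $kp=p$. Since $gk$ is not small, $g$ does not fix $p$, so $\tau(g)\neq0$. This proves (i).

For (ii), note that $|gkg^{-1}|=\tau(k)+2d(g^{-1}v,M_k)$ and that
\begin{equation}\label{eq:shorter}
d(g^{-1}v,M_k)\le d(g^{-1}v,p)+d(p,M_k)=d(v,M_k).
\end{equation}
Hence $|gkg^{-1}|\le|k|$. Suppose now that $|gk|<|k|$, so that $w'\in[v,kv]$. If $M_k=\{p\}$, then $kw=w'=g^{-1}w$ and $gk$ fixes $w$, which is excluded. So, just after $p$, the segment $[v,kv]$ either approaches $M_k$ or runs along it. A point of $[p,w']$ just after $p$ is then closer to $g^{-1}v$ than $p$ is, and no further from $M_k$. The inequality in \eqref{eq:shorter} is thus strict.
\end{proof}

\begin{proposition}\label{prop:contract}
Every non-empty relation of simple elements is Hurwitz equivalent to one in which two adjacent components form a contractible pair.
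\end{proposition}

\begin{proof}
Suppose not. Then the relation has $n\ge3$ components. Put
\[
\kappa(g)=\frac{\tau(g)-1}{|g|+1}.
\]
Among the finitely many tuples $(g_1,\ldots,g_n)$ of the Hurwitz class which minimise $\sum_j|g_j|$, choose one which minimises $\sum_j j\,\kappa(g_j)$. By Lemma \ref{lem:pair}(ii),
\begin{equation}\label{eq:reduced}
|g_jg_{j+1}|\ge\max(|g_j|,|g_{j+1}|)\qquad(1\le j<n).
\end{equation}
Moreover, in the case of equality, an elementary transformation interchanges the two components without changing their lengths, and hence interchanges their values of $\kappa$.

Consider the closed polygon with vertices $v_j=g_1\cdots g_jv$ for $0\le j\le n$. Its $j$-th side has length $|g_j|$. Let $m_j$ be the length of the overlap of the sides $j$ and $j+1$. By \eqref{eq:reduced}, $m_j$ is at most half the length of either side. If $m_{i-1}+m_i<|g_i|$ for all $1<i<n$, then deleting the overlaps leaves a non-trivial closed path without backtracking, which cannot exist in a tree. Hence
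\[
m_{i-1}=m_i=|g_i|/2\qquad\text{for some }1<i<n .
\]
So equality holds in \eqref{eq:reduced} for $j=i-1$ and $j=i$, and both neighbours of $g_i$ are at least as long as $g_i$.

Since $|g_i|$ is even, \eqref{eq:axis} shows that $\tau(g_i)\ne1$. Thus $\kappa(g_i)=\pm1/(|g_i|+1)$ and $|\kappa(g_{i\pm1})|\le|\kappa(g_i)|$. By Lemma \ref{lem:pair}(i), neither $\kappa(g_{i-1})$ nor $\kappa(g_{i+1})$ equals $\kappa(g_i)$. If $\kappa(g_i)>0$, it therefore exceeds $\kappa(g_{i-1})$, and we interchange $g_i$ with $g_{i-1}$. If $\kappa(g_i)<0$, it is less than $\kappa(g_{i+1})$, and we interchange $g_i$ with $g_{i+1}$. In both cases $\sum_j j\,\kappa(g_j)$ decreases, a contradiction.
\end{proof}

\subsection{Relations of small elements}

The next lemma allows us to undo contractions.

\begin{lemma}\label{lem:rigid}
In each of the following cases, the pair $(g,k)$ is determined up to simultaneous conjugation by the conjugacy classes of $g$ and $k$:
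\begin{enumerate}[(i),itemsep=0pt]
\item $k$ is a twist, and $g$ and $gk$ are simple;
\item $g$, $k$ and $gk$ are small.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $k=x$. Lift $g$ to a matrix $G$ of degree $e\in\{0,\ldots,5\}$ modulo $12$. By \eqref{eq:trace}, the traces of $G$ and $GX$ are $3-e$ and $2-e$. The difference $\operatorname{tr}(GX)-\operatorname{tr}(G)=-1$ is the upper right entry of $G$. Conjugation by a suitable power of $X$ preserves this entry and makes the lower right entry zero. It therefore takes $G$ to $\left[\begin{smallmatrix}3-e&-1\\1&0\end{smallmatrix}\right]$.

(ii) Consider the relation $(g,k,l)$ with $l=(gk)^{-1}$. The class of $l$ is determined by its degree, so we are free to rotate the triple and to replace it by $(l^{-1},k^{-1},g^{-1})$. If a component is trivial, the claim is clear. Otherwise, if a component has degree $\pm1$, we can arrange that $k$ is a twist and use (i). In the remaining case all three have finite order. Let $p$ be the fixed point of $gk$. The midpoint of $[p,g^{-1}p]=[p,kp]$ is fixed by both $g$ and $k$. So the pair can be conjugated into $\langle a\rangle$ or $\langle b\rangle$, where elements are determined by their degrees.
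\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $c_j$ be the product of the first $j$ letters of $xyxy\cdots$. It depends only on $j$ modulo $6$, and $c_0,\ldots,c_5$ are the small elements $1,x,a,b,a^{-1},y^{-1}$. Conjugation by $b$ interchanges $x$ and $y$, so every $c_i^{-1}c_j$ is small, of degree $j-i$. Given labelled degrees $e_1,\ldots,e_n\in\Z/6$ with sum zero, put $\sigma_i=e_1+\cdots+e_i$ and define the relation
\[
N(e_1,\ldots,e_n)=\bigl(c_{\sigma_0}^{-1}c_{\sigma_1},\ c_{\sigma_1}^{-1}c_{\sigma_2},\ \ldots,\ c_{\sigma_{n-1}}^{-1}c_{\sigma_n}\bigr).
\]
Its components are small, and so is the product of any two adjacent ones.

\textbf{Step 1.} Up to $\approx$, this relation does not depend on the order of the labels. Indeed, an elementary transformation at positions $i,i+1$ produces a pair with the same classes and the same product as the corresponding pair of $N(\ldots,e_{i+1},e_i,\ldots)$. The two pairs are conjugate by Lemma \ref{lem:rigid}(ii), so Lemma \ref{lem:contract}(i) applies.

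\textbf{Step 2.} Every relation $F=(g_1,\ldots,g_n)$ of small elements, with degrees $e_i$, satisfies $F\approx N(e_1,\ldots,e_n)$. We use induction on $n$, the cases $n\le1$ being trivial. We may assume that some $g_ig_{i+1}$ is small. This is clear if a component is trivial, and otherwise it follows from Proposition \ref{prop:contract} and Step 1. Contract this pair. By induction, the result is $\approx N(\ldots,e_i+e_{i+1},\ldots)$. By Lemma \ref{lem:rigid}(ii), the pair $(g_i,g_{i+1})$ is conjugate to the corresponding pair of $N(\ldots,e_i,e_{i+1},\ldots)$. Lemma \ref{lem:contract}(ii) completes the induction.

The two steps together prove the theorem.
\end{proof}

\subsection{Relations of simple elements}

It remains to deal with $h$-elements. Let $*$ be the label of the first component of $D$.

\begin{definition}
A \emph{chain} is a tuple $(g_m,\ldots,g_1,t)$, with $m\ge0$, in which $t$ is a twist labelled $*$, each $g_j$ is an $h$-element, and each product $g_j\cdots g_1t$ is a twist. A relation is \emph{tame} if it contains a chain as a block and all its other components are small.
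\end{definition}

Since $hy=x$, $h^{-1}x=y$ and $h^{-1}=h^b$, the \emph{alternating} tuples $(\ldots,h,h^{-1},h,y)$ provide chains of every length. The equation $hy=x$ also shows that any chain can be extended on the left by any $h$-element, after conjugating one of the two.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[(i),itemsep=0pt]
\item Two chains with the same set of labels and the same product are related by $\approx$.
\item Two tame relations of the same type are related by $\approx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that the labels occur in the same order, and use induction on $m$, the case $m=0$ being trivial. Write the chains as $(g)\bullet K$ and $(g')\bullet K'$. Lemma \ref{lem:rigid}(i) gives $z$ with $(g,\ev(K))^z=(g',\ev(K'))$. Conjugating the first chain by $z$ preserves its product, so it is permitted by Lemma \ref{lem:contract}(i). Now apply the induction hypothesis to $K^z$ and $K'$.

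In particular, every chain is related by $\approx$ to a conjugate of an alternating one. There, two adjacent $h$-elements form a relation $(g,g^{-1})$. An elementary transformation turns it into $(g^{-1},g)$, and conjugating this relation restores the original values with the labels interchanged. So the labels of the $h$-elements can be put in any order.

(ii) The two chains have the same set of labels. By (i), we may assume that one is a conjugate of the other. Contract them to twists, and apply Theorem \ref{thm:small} and Lemma \ref{lem:contract}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Lemma \ref{lem:tame}(ii), it suffices to show that $F\bullet D$ is related by $\approx$ to a tame relation, for every relation $F$ of simple elements. We use induction on the number of components of $F$. If $F$ is empty, $D$ itself is tame. Otherwise, by Proposition \ref{prop:contract}, we may assume that $F$ contains a contractible pair $(g,k)$ as a block.

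Let $\bar F$ be obtained from $F$ by contracting this pair, or by deleting it if $gk=1$. It is a shorter relation of simple elements. The induction hypothesis and Lemma \ref{lem:tame}(ii) give
\begin{equation}\label{eq:model}
\bar F\bullet D\ \approx\ N\bullet D',
\end{equation}
where we choose the tame relation on the right as follows. The block $N$ is a relation with the labels and classes of the small components of $\bar F$; it exists because their degrees sum to zero. The relation $D'$ is $D$ with its first component replaced by a chain with product $x$. This chain carries the labels of the $h$-elements of $\bar F$, in any order we wish.

\textbf{Case 1: $gk=1$.} Sliding the pair gives $F\bullet D\approx N\bullet(g,k)\bullet D'$. If $g$ is small, this is tame. Otherwise, conjugate the relation $(g,k)$ so that $kx$ is a twist. As $gkx=x$, the pair then extends the chain.

In the other cases we apply Lemma \ref{lem:contract}(ii) to \eqref{eq:model}. It allows us to replace the contracted component of $N\bullet D'$ by any conjugate of $(g,k)$ with that product, and the result is $\approx F\bullet D$.

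\textbf{Case 2: $gk$ is small and non-trivial.} The contracted component lies in $N$. Since $\deg(gk)\ne0$, the replacement introduces at most one $h$-element. If it introduces none, the result is tame. If it introduces one, slide the relation $D'$ to the position just after it, and conjugate $D'$ so that this element extends the chain.

\textbf{Case 3: $gk$ is an $h$-element and $(g,k)=(rs^{-1},st^{-1})$ with twists $r,s,t$.} Order the labels so that the chain is $(u)\bullet K$, where $u$ is the contracted component. Since $gk\cdot t=r$ is a twist, Lemma \ref{lem:rigid}(i) gives $z$ with $(gk,t)^z=(u,\ev(K))$. Replace $u$ by $(g^z,k^z)$. The products $k^z\ev(K)=s^z$ and $g^zk^z\ev(K)=r^z$ are twists, so $(g^z,k^z)\bullet K$ is a chain and the result is tame.
\end{proof}

\begin{thebibliography}{KMMW05}
\addcontentsline{toc}{section}{References}

\bibitem[Aur05]{Aur05} D.~Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. \textbf{9} (2005), 203--217.

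\bibitem[CV08]{CV08} C.~A.~Cadavid and J.~D.~V\'elez, \emph{Normal factorization in $SL(2,\Z)$ and the confluence of singular fibers in elliptic fibrations}, arXiv:0802.0005 (2008).

\bibitem[KMMW05]{KMMW05} S.~Kamada, Y.~Matsumoto, T.~Matumoto and K.~Waki, \emph{Chart description and a new proof of the classification theorem of genus one Lefschetz fibrations}, J. Math. Soc. Japan \textbf{57} (2005), 537--555.

\bibitem[LS77]{LS77} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[MKS66]{MKS66} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

\bibitem[Mat85]{Mat85} Y.~Matsumoto, \emph{Torus fibrations over the $2$-sphere with the simplest singular fibers}, J. Math. Soc. Japan \textbf{37} (1985), 605--636.

\bibitem[Moi77]{Moi77} B.~Moishezon, \emph{Complex Surfaces and Connected Sums of Complex Projective Planes}, with an appendix by R.~Livn\'e, Lecture Notes in Math. 603, Springer, 1977.

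\bibitem[Ore14]{Ore14} S.~Yu.~Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of $3$-braids}, arXiv:1409.4726 (2014).

\bibitem[Ser80]{Ser80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Zha23]{Zha23} Y.~Zhang, \emph{Classification of torus fibrations over $S^2$ up to fibre sum stabilisation}, arXiv:2304.09562 (2023).

\end{thebibliography}

\end{document}
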